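\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}[theorem]{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmAs}{Theorem A*}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{question}{Question}
\newcommand{\R}{\mathbb R}
\newcommand{\II}{I\!I}
\DeclareMathOperator{\Hess}{Hess}

\title{Filling immersed $k$-convex hypersurfaces in manifolds of nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $N$ be a complete Riemannian manifold of dimension $n\geq3$ with nonnegative sectional curvature, and let $M$ be a closed cooriented hypersurface immersed in $N$, possibly with convex corners. Suppose that $M$ has at least $k$ positive principal curvatures at every point, with no condition on the others. We prove that $M$ bounds a compact immersed $n$-manifold if $k\geq 2n/3$. For hypersurfaces with corners this bound is optimal in every dimension, already in the round sphere. When $M$ is smooth and $N$ is any complete manifold with a strictly convex exhaustion function, we show that $k>n/2$ is enough. These results carry Gromov's filling theorem for $k$-convex hypersurfaces from Euclidean space to curved manifolds.
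\end{abstract}

\maketitle

\section*{Introduction}
Let $N$ be a complete connected Riemannian manifold of dimension $n\geq3$, and let $M$ be a closed manifold of dimension $n-1$ immersed in $N$. We fix a unit normal field $\nu$ along $M$ and call the side to which it points the inner side. We denote by $\II$ the second fundamental form, with the sign for which the boundary of a Euclidean ball has $\II>0$.

\subsection{Immersed hypersurfaces and their fillings}
A filling of $M$ is a compact $n$-manifold with boundary $M$, together with an immersion into $N$ that extends the given one and lies on the inner side along the boundary. A hypersurface that has a filling is also called Alexandrov immersed. Many arguments written for embedded hypersurfaces, such as reflection arguments and integral inequalities on the enclosed domain, use only a filling. Fillings need not exist: a plane circle traversed twice has none. The problem is to find local conditions on $\II$ that produce one.

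\subsection{Various types of convexity}
We say that $M$ is \emph{$k$-convex} if at least $k$ of its $n-1$ principal curvatures are positive at each point. Thus $(n-1)$-convex means strictly locally convex. We say that $M$ is \emph{$p$-mean convex} if the sum of the $p$ smallest principal curvatures is positive.

An $(n-k)$-mean convex hypersurface is $k$-convex. The converse fails, since $k$-convexity puts no bound on the negative curvatures. Moreover, the quadratic forms with $k$ positive eigenvalues do not form a convex cone when $0<k<n-1$. For this reason a corner between two $k$-convex faces cannot in general be rounded off in a $k$-convex way. Such corners appear when a hypersurface is pushed inward, so we allow them from the start (Definition \ref{def}). The corresponding notion in complex analysis is $q$-convexity with corners, studied by Diederich and Forn{\ae}ss \cite{DF}.

\subsection{Fillings in Euclidean space}
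Gromov \cite[\S\,1/2]{Gr91} showed that a smooth closed $k$-convex hypersurface immersed in $\R^n$ has a filling if $k>n/2$. His proof fills the sections by a family of parallel hyperplanes. Huisken and Sinestrari \cite{HS} filled $2$-mean convex hypersurfaces for $n\geq4$ by mean curvature flow with surgery. Recently You and Zhang \cite{YZ} filled all $(n-2)$-mean convex hypersurfaces of $\R^n$, again by sections. They deduced that closed immersed hypersurfaces of constant scalar curvature are round.

\subsection{Fillings in curved manifolds}
Strictly locally convex hypersurfaces bound convex bodies in Cartan--Hadamard manifolds, by a theorem of Alexander \cite{Al}. They bound immersed discs in manifolds of nonnegative curvature, by a theorem of Gromov and Eschenburg \cite{Es}; see Ghomi \cite{Gh} for recent applications. Gromov \cite[\S\,5.3(c)]{Gr14} states a filling theorem in nonnegative curvature for $(n-k)$-mean convex hypersurfaces with $k>n/2$.

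Each of these conditions is given by a convex cone of quadratic forms. To our knowledge, no filling theorem was known in nonnegative curvature under $k$-convexity alone, for any $k<n-1$. A closed ambient manifold has no nonconstant convex function to replace the height, and the inward deformation cannot be kept smooth by rounding its corners.

\subsection{Main theorems of the paper}
Our first result is the following.

\begin{thmA}
Let $N$ be a complete Riemannian $n$-manifold with nonnegative sectional curvature. If $k\geq 2n/3$, then every closed $k$-convex hypersurface immersed in $N$, smooth or with corners, has a filling.
\end{thmA}

The same proof applies under any lower curvature bound.

\begin{thmAs}
Let $N$ be a complete Riemannian $n$-manifold with sectional curvature at least $-\kappa^2$, where $\kappa\geq0$. Let $M$ be a closed hypersurface with corners immersed in $N$, each face of which has at least $k$ principal curvatures greater than $\kappa$ at every point. If $k\geq2n/3$, then $M$ has a filling.
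\end{thmAs}

The constant $2/3$ is the exact threshold for hypersurfaces with corners.

\begin{thmB}
For every $n\geq3$ and every integer $k<2n/3$, there is a closed $k$-convex hypersurface with corners immersed in the round sphere $S^n$ that has no filling.
\end{thmB}

For smooth hypersurfaces we reach Gromov's Euclidean range whenever a convex function is available.

\begin{thmC}
Suppose that the complete manifold $N$ carries a smooth proper function $\psi:N\to[0,\infty)$ with positive definite Hessian. If $k>n/2$, then every smooth closed $k$-convex hypersurface immersed in $N$ has a filling.
\end{thmC}

Theorem C applies to Cartan--Hadamard manifolds, where $\psi$ is the squared distance to a point. It also applies to complete noncompact manifolds of positive sectional curvature, since Greene and Wu \cite{GW} showed that each of them carries such a function.

The examples of Theorem B do have corners, and we do not settle the remaining range for smooth hypersurfaces.

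\begin{question}
Does Theorem A hold for smooth hypersurfaces when $n/2<k<2n/3$?
\end{question}

We build the filling by extending a collar of $M$ in steps of fixed size. Each step attaches small open subsets of $N$, and we must decide which of these pieces lie on the same sheet. Two pieces are identified when they already meet in the part built so far. This relation is transitive provided that any three overlapping pieces have a common point over which all three are already lifted. Such a point is found in a three-dimensional subspace on which three barrier functions are all concave, and the inequality $k\geq2n/3$ guarantees that this subspace exists.

Stepwise extension across a concave boundary is an idea from complex analysis, due to Andreotti--Grauert \cite{AG} and Rossi \cite{Ro}. The inward deformation goes back to Gromov and Eschenburg \cite{Es}, and the barriers come from the second variation along parallel fields, as in Frankel \cite{Fr} and Wu \cite{Wu}. The proof of Theorem C follows the plan of Gromov's method of sections.

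\subsection*{Outline of the paper}
Section 1 contains the definitions. In Section 2 we introduce barriers and prove their intersection properties. Section 3 is devoted to the gluing lemma, on which both existence proofs rest. We prove Theorems A and A* in Section 4, Theorem B in Section 5, and Theorem C in Section 6.

\section{Preliminaries}

\subsection{Domains over $N$}
All manifolds are Hausdorff. A \emph{domain over $N$} is an $n$-manifold $W$ with a local diffeomorphism $\pi:W\to N$. We give $W$ the pulled back metric, and denote path distances by $d$ and open balls by $B(x,r)$. A \emph{section} over an open subset of $N$ is a continuous right inverse of $\pi$.

We use two standard facts. First, the set on which two sections agree is open and closed in their common domain. Second, the lift of a smooth path, or of a smooth homotopy of paths, can be continued for as long as it remains in a fixed compact subset of $W$.

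\subsection{Hypersurfaces with corners}
\begin{definition}\label{def}
A closed hypersurface with corners immersed in $N$ is given by a domain $V$ over $N$ and a closed set $D\subset V$ with compact frontier $M$, subject to the following condition. Near each $m\in M$ we have
\[
D=\{f_1\geq0,\dots,f_l\geq0\},
\]
where the $f_j$ are smooth, vanish at $m$, and have linearly independent differentials.

The hypersurfaces $\{f_j=0\}$ are the faces through $m$. On a face, $\nu=\nabla f_j/|\nabla f_j|$ and $\II=-\Hess f_j/|\nabla f_j|$. We say that $M$ is $k$-convex if, at every $m\in M$, each face through $m$ has at least $k$ positive principal curvatures.

A filling is a compact subset $\Omega$ of a domain $W$ over $N$ such that $W$ contains a neighbourhood of $M$ in $V$, the frontier of $\Omega$ is $M$, and $\Omega$ coincides with $D$ near $M$.
\end{definition}

Inclusions between domains always commute with $\pi$. We write $E=V\setminus D$ for the outer side. A smooth cooriented immersion fits this definition with $V$ a thin product $M\times(-r,r)$, with $\pi$ the normal exponential map, and with $D=M\times[0,r)$.

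\subsection{Second variation}
Let $\gamma:[0,t]\to N$ be a unit speed geodesic that leaves a face $\Sigma$ in the direction $\nu$. Consider a variation of $\gamma$ whose field $J$ is orthogonal to $\gamma'$, whose initial point moves in $\Sigma$, and whose final point is fixed or moves along a geodesic. The second derivative of the length is
\begin{equation}\label{second}
-\II(J(0),J(0))+\int_0^t\big(|J'|^2-\sec(J,\gamma')\,|J|^2\big)\,dr .
\end{equation}

\section{Barriers}

\subsection{Functions that are concave on a common subspace}
\begin{lemma}\label{euclid}
Let $0<a\leq C$. Let $u_1,u_2,u_3$ be smooth functions on an open convex set $O\subset\R^n$, with $|D^2u_i|\leq C$. Suppose that there is a three-dimensional subspace $F$ such that $D^2u_i(v,v)\leq-a|v|^2$ on $O$ for all $v\in F$ and all $i$.
\begin{enumerate}
\item For each $y\in O$ there is a unit vector $v$ such that $u_i(y+\tau v)\leq u_i(y)-a\tau^2/2$ for all $i$ and all $\tau\geq0$ with $y+\tau v\in O$.
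\item Let $y_0,y_1\in U=\{u_1<0\}\cap\{u_2<0\}$, and put $h=|y_0-y_1|$ and $\Lambda=10C/a$. If $O$ contains the closed ball of radius $(\Lambda+1)h$ about $y_0$, then $y_0$ and $y_1$ lie in the same component of $U$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take a unit vector $v\in F$ orthogonal to $\nabla u_1(y)$ and $\nabla u_2(y)$. Choose its sign so that $\langle\nabla u_3(y),v\rangle\leq0$, and apply Taylor's formula.

For (2), we may assume that $h>0$. For $j=0,1$, choose a unit vector $v_j\in F$ orthogonal to $\nabla u_1(y_j)$ and $\nabla u_2(y_j)$, with signs such that $\langle v_0,v_1\rangle\geq0$. As in (1), the segment from $y_j$ to $y_j+\Lambda hv_j$ lies in $U$.

For $\theta\in[0,1]$ put $y_\theta=(1-\theta)y_0+\theta y_1$ and $v_\theta=(1-\theta)v_0+\theta v_1$. Then $1/2\leq|v_\theta|^2\leq1$. For $i=1,2$, the bound on $D^2u_i$ gives $u_i(y_\theta)\leq Ch^2$ and $|\langle\nabla u_i(y_\theta),v_\theta\rangle|\leq Ch$. Hence
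\[
u_i(y_\theta+\Lambda hv_\theta)\leq h^2\Big(C+C\Lambda-\frac{a\Lambda^2}{4}\Big)=Ch^2\Big(1-\frac{3\Lambda}{2}\Big)<0 .
\]
So the far ends of the two segments are joined in $U$.
\end{proof}

\subsection{Test functions and barriers}
Fix a compact set $N_0\subset N$ and constants $a,R>0$ and $C\geq1$. A \emph{test function of defect $q$} centred at $z\in N_0$ is a smooth function $u$ on $B(z,R)$ with two properties:
\begin{itemize}
\item its first three covariant derivatives are bounded by $C$;
\item $\Hess_zu(v,v)\leq-2a|v|^2$ on a subspace of $T_zN$ of codimension $q$.
\end{itemize}

\begin{lemma}\label{test}
There is $\sigma_0>0$, depending only on $N_0,a,C,R$, such that the following holds for $0<\sigma\leq\sigma_0$. Consider at most three test functions $u_i$, centred within distance $10\sigma$ of a point $y$, whose defects have sum at most $n-3$.
\begin{enumerate}
\item For every $\tau\in(0,\sigma]$ there is a point $y'$ with $d(y,y')=\tau$ and $u_i(y')\leq u_i(y)-a\tau^2/2$ for all $i$.
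\item The set $\{u_1<0\}\cap\{u_2<0\}$ has at most one component that meets $B(y,10\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Use normal coordinates on $B(y,R_1)$, where $10\sigma<R_1<R/2$. Throughout this ball, the coordinate Hessian of $u_i$ differs by $O(R_1)$ from the covariant Hessian of $u_i$ at its centre, with a uniform constant. Fix $R_1$ small. Then the coordinate Hessians are uniformly bounded, and each is at most $-a$ on a constant subspace whose codimension is the defect. The intersection of these subspaces has dimension at least three. Lemma \ref{euclid} applies once $\sigma_0$ is small compared with $R_1$.
\end{proof}

\begin{definition}
Let $W$ be a domain over $N$, and let $x\in W$ with $z=\pi(x)\in N_0$. A barrier of defect $q$ at $x$ is a pair $(u,s)$. Here $u$ is a test function of defect $q$ centred at $z$ with $u(z)<0$, and $s$ is a section of $W$ over $H=\{u<0\}$ such that
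\[
d(x,s(y))\leq C\,d(z,y)\qquad\text{for all } y\in H .
\]
In particular $s(z)=x$.
\end{definition}

Part (2) of Lemma \ref{test} has the following consequence.

\begin{corollary}\label{agree}
Let $(u,s)$ and $(u',s')$ be barriers centred within $10\sigma$ of $y$, whose defects have sum at most $n-3$. If $s$ and $s'$ agree at one point of $B(y,10\sigma)$, then they agree at all points of this ball where both are defined.
\end{corollary}

\section{Gluing lemma}
We keep the constants of Section 2. Fix $\sigma\leq\sigma_0$ and put
\[
\varepsilon=a\sigma^2/8 .
\]
Let $Z$ be an open subset of a domain $W$ over $N$. Let $(u_i,s_i)_{i\in I}$ be a family of barriers at points $x_i\in Z$, with at least one barrier at every point of $Z$. Write $z_i=\pi(x_i)$ and $H_i=\{u_i<0\}$. For each $i$, let $P_i$ be an open set with
\[
z_i\in P_i\subset B(z_i,\sigma)\cap\{u_i<\varepsilon\}.
\]
We call $i$ \emph{active} if $P_i\not\subset H_i$. The following lemma enlarges $W$ so that all the sets $P_i$ lift to it, without identifying any two points of $W$.

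\begin{lemma}\label{glue}
Assume that:
\begin{itemize}
\item[(G1)] the defects of any two barriers have sum at most $n-3$, and so do the defects of any three barriers of which at least one is active;
\item[(G2)] $s_i(P_i\cap H_i)\subset Z$ for all $i$;
\item[(G3)] $B(x_i,10C\sigma)\subset Z$ for every active $i$.
\end{itemize}
Then there are a domain $W'$ over $N$, containing $W$ as an open subset, and sections $\hat s_i:P_i\to W'$ such that:
\begin{enumerate}
\item $\hat s_i=s_i$ on $P_i\cap H_i$, and $W'\setminus W$ is covered by the sets $\hat s_i(P_i\setminus H_i)$;
\item $\hat s_i(P_i)\cap W\subset Z$;
\item if $s_i$ and $s_j$ agree at some point of $B(z_i,10\sigma)$, then $\hat s_i=\hat s_j$ on $P_i\cap P_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For indices with $P_i\cap P_j\neq\emptyset$, put
\[
Q_{ij}=H_i\cap H_j\cap B(z_i,3\sigma)\cap B(z_j,3\sigma).
\]
This set is nonempty. Indeed, Lemma \ref{test}(1) with $\tau=\sigma/2$, applied at a point of $P_i\cap P_j$, lowers both $u_i$ and $u_j$ by at least $\varepsilon$. By Corollary \ref{agree}, the sections $s_i$ and $s_j$ agree either everywhere or nowhere on $Q_{ij}$. In the first case we write $i\approx j$. This relation is reflexive and symmetric, and $i\approx j$ implies $d(x_i,x_j)\leq6C\sigma$.

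\begin{sublemma}
If $P_i\cap P_j\cap P_l\neq\emptyset$, $i\approx j$ and $j\approx l$, then $i\approx l$.
\end{sublemma}
\begin{proof}
Let $y\in P_i\cap P_j\cap P_l$. If none of the three indices is active, put $y'=y$. Otherwise (G1) allows us to apply Lemma \ref{test}(1) at $y$ with $\tau=\sigma/2$, and we let $y'$ be the resulting point. In both cases $y'\in Q_{ij}\cap Q_{jl}\cap Q_{il}$. Therefore $s_i(y')=s_j(y')=s_l(y')$.
\end{proof}

On the disjoint union of the $P_i$, identify $(i,y)$ with $(j,y)$ whenever $i\approx j$. By the sublemma, this is an equivalence relation. Let $Z'$ be the quotient, and let $\hat s_i:P_i\to Z'$ and $\pi:Z'\to N$ be the natural maps. Each $\hat s_i$ is an open embedding. The images of $\hat s_i$ and $\hat s_j$ are disjoint unless $i\approx j$, and in that case the two maps agree on all of $P_i\cap P_j$. So distinct points over the same point of $N$ have disjoint neighbourhoods. Thus $Z'$ is Hausdorff, and it is a domain over $N$.

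Define $\iota:Z\to Z'$ by $\iota(x_i)=\hat s_i(z_i)$. If $z_i=z_j$, then this point belongs to $Q_{ij}$, so $i\approx j$ holds exactly when $x_i=x_j$. Hence $\iota$ is well defined and injective.

Let $y\in P_i\cap H_i$. By (G2), $s_i(y)=x_j$ for some $j$. The sections $s_i$ and $s_j$ agree at $y=z_j$, so $i\approx j$ and $\iota(s_i(y))=\hat s_i(y)$. It follows that $\iota$ is an open embedding.

Let $W'$ be obtained by gluing $W$ and $Z'$ along $\iota$. To see that $W'$ is Hausdorff, it suffices to separate a point $p\in W\setminus Z$ from a point $p'\in Z'\setminus\iota(Z)$. We have $p'\in\hat s_i(P_i)$ for some active $i$. A point of $W$ that lies in this open set is of the form $x_j$ with $j\approx i$, so it is within $6C\sigma$ of $x_i$. By (G3), the ball $B(p,C\sigma)$ of $W$ contains no such point.

Properties (1) and (2) hold by construction, and (3) follows from Corollary \ref{agree}.
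\end{proof}

\section{The proof of Theorem A and Theorem A*}
Theorem A is the case $\kappa=0$ of Theorem A*, so we prove the latter.

\subsection{Collars}
Choose $\delta>0$ such that the closed $2\delta$-neighbourhood of $M$ in $V$ is compact, and replace $V$ by the open $2\delta$-neighbourhood. Cover $M$ by finitely many compact sets $M_j\subset M\cap\Sigma_j$, where $\Sigma_j$ is a face. Near $M_j$, the face $\Sigma_j$ lies in the closure of $E$. There is $b>0$ such that, at every point of every $M_j$, we have $\II\geq\kappa+b$ on a $k$-dimensional subspace tangent to $\Sigma_j$.

\begin{definition}
Let $T\geq2\delta$. A collar of depth $T$ is a domain $W$ over $N$, containing $V$ as an open subset, such that the frontier of $E$ in $W$ is $M$, and such that $\rho=d(\cdot,E)$ restricts to a proper map from $\Omega=W\setminus E$ to $[0,T)$.
\end{definition}

We do not require this map to be onto. The domain $V$ is itself a collar of depth $2\delta$.

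\begin{lemma}\label{depth}
In any collar we have $\rho\leq1/b$. In particular, if $T>1/b$, then $\Omega$ is a filling.
\end{lemma}
\begin{proof}
Let $\rho(x)=t>0$. By properness, there is a unit speed geodesic $\gamma:[0,t]\to\Omega$ from some $m\in M_j$ to $x$. Since $\rho$ vanishes on $\Sigma_j$ near $m$, this geodesic minimizes length among nearby paths from $\Sigma_j$ to $x$. In particular $\gamma'(0)=\nu$.

Let $v$ be a unit parallel field along $\gamma$, tangent to $\Sigma_j$ at $m$, with $\II(v(0),v(0))\geq\kappa+b$. Apply \eqref{second} to $J=\varphi v$, where $\varphi(r)=\sinh(\kappa(t-r))/\sinh(\kappa t)$, or $\varphi(r)=1-r/t$ if $\kappa=0$. Since $\coth\theta\leq1+1/\theta$, we obtain
\[
\kappa+b\leq\int_0^t(\varphi'^2+\kappa^2\varphi^2)\,dr\leq\kappa+\frac1t .
\]
So $t\leq1/b$. If $T>1/b$, properness now shows that $\Omega$ is compact.
\end{proof}

\subsection{Barriers for the distance function}
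Let $N_0$ be the closed $(1/b)$-neighbourhood of $\pi(M)$.

\begin{lemma}\label{barrier}
There are constants $a,C,R$ with the following property. In every collar of depth $T\in[2\delta,1/b]$, each point $x$ with $\rho(x)>T-\delta$ carries a barrier of defect $n-k-1$.
\end{lemma}
\begin{proof}
Put $t=\rho(x)$ and $z=\pi(x)$. Let $\gamma$ and $m\in M_j$ be as in the previous proof. We identify tangent spaces by $d\pi$ and write $\bar\gamma=\pi\circ\gamma$.

We first construct paths from the face to the points near $z$. Write such a point as $y=\exp_z(v+\beta\bar\gamma'(t))$ with $v\perp\bar\gamma'(t)$, and extend $v$ to a parallel field $v(r)$ along $\bar\gamma$. Let
\[
m_y=\exp^{\Sigma_j}_m\big(e^{\kappa t}v(0)\big).
\]
Let $w(r)$ be the parallel field with $w(0)=\exp_{\bar\gamma(0)}^{-1}(\pi(m_y))-e^{\kappa t}v(0)$, so that $w=O(|v|^2)$. Define
\[
c_y(r)=\exp_{\bar\gamma(r)}\Big(e^{\kappa(t-r)}v(r)+\frac rt\,\beta\,\bar\gamma'(r)+\Big(1-\frac rt\Big)w(r)\Big),\qquad 0\leq r\leq t .
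\]
This path joins $\pi(m_y)$ to $y$, and $c_z=\bar\gamma$. Let $\ell(y)$ be its length. These objects depend only on $j$ and on $(m,t)\in M_j\times[\delta,1/b]$, and they depend smoothly on $(m,t)$. Hence they are defined for $y$ in a ball of uniform radius about $z$, with uniform bounds on their derivatives.

We have $\ell(z)=t$ and $\nabla\ell(z)=\bar\gamma'(t)$. By \eqref{second},
\[
\Hess_z\ell(v,v)\leq-e^{2\kappa t}\,\II(v(0),v(0))+\kappa(e^{2\kappa t}-1)|v|^2 .
\]
The right-hand side is at most $-b|v|^2$ on a $k$-dimensional subspace $F\subset\bar\gamma'(t)^\perp$. For a uniform large $\lambda$, the form $\Hess_z\ell-\lambda\,d\ell^2$ is therefore at most $-b/2$ on the unit vectors of $F\oplus\R\bar\gamma'(t)$. So
\[
u=\lambda^{-1}\big(1-e^{-\lambda(\ell-T)}\big)
\]
is a test function of defect $n-k-1$, with uniform constants. It satisfies $\{u<0\}=\{\ell<T\}$, and $u(z)<0$.

It remains to construct the section. Let $R$ be uniformly small. By the inverse function theorem, there is a $2$-bi-Lipschitz chart that maps a neighbourhood of $B(z,R)$ onto a Euclidean ball and has $\ell$ as its last coordinate. Let $y\in B(z,R)$ satisfy $\ell(y)<T$. Let $(y_\tau)_{0\leq\tau\leq1}$ be the segment from $z$ to $y$ in this chart. Along it we have $\ell\leq T'$, where $T'=\max(t,\ell(y))<T$. The tracks $\tau\mapsto c_{y_\tau}(r)$ have length at most $C\,d(z,y)$ for a uniform $C$, and we may assume that $CR<\delta$.

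Lift the homotopy $(c_{y_\tau})$ to $W$, starting from $\gamma$. As long as the lift exists, the lift of $c_{y_\tau}$ starts at $m_{y_\tau}$, where $\rho=0$. So it lies in $\{\rho\leq T'\}$. It also lies within $\delta$ of $\gamma\subset\Omega$. Thus the lift remains in the compact set
\[
\{p\in\Omega:\rho(p)\leq T'\}\cup\{p\in E:d(p,M)\leq\delta\},
\]
and it exists up to $\tau=1$.

Let $s(y)$ be the endpoint of the lift of $c_y$ that starts at $m_y$. It depends continuously on $y$, and $d(x,s(y))\leq C\,d(z,y)$. So $(u,s)$ is a barrier at $x$.
\end{proof}

\subsection{Extension of a collar}
\begin{lemma}\label{extend}
Suppose that $k\geq2n/3$. There is $\eta>0$ such that, whenever a collar of depth $T\in[2\delta,1/b]$ exists, a collar of depth $T+\eta$ also exists.
\end{lemma}
\begin{proof}
Fix $\sigma\leq\sigma_0$ with $10C\sigma<\delta/2$, and then $\eta>0$ with $3\eta\leq\sigma$ and $3C\eta\leq\varepsilon$. These choices do not depend on the collar.

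Let $W$ be a collar of depth $T$, and put $Z=\{\rho>T-\delta\}$. At each $x\in Z$ take a barrier $(u_x,s_x)$ from Lemma \ref{barrier}. If $\rho(x)>T-\delta/2$, put
\[
P_x=B(\pi(x),\sigma)\cap\{u_x<\varepsilon\}.
\]
Otherwise let $P_x\subset H_x$ be a ball about $\pi(x)$, of radius at most $\sigma$, with $s_x(P_x)\subset Z$.

Conditions (G2) and (G3) hold because $\rho$ is $1$-Lipschitz. Condition (G1) follows from
\[
3(n-k-1)\leq n-3,
\]
which is the hypothesis $3k\geq2n$. Let $W'$ be the domain given by Lemma \ref{glue}. By part (2) of that lemma, the frontier of $E$ in $W'$ is still $M$. Let $\rho'$ be the distance to $E$ in $W'$.

\begin{sublemma}
The set $\{p\in W'\setminus E:\rho'(p)<T+\eta\}$ is relatively compact in $W'$.
\end{sublemma}
\begin{proof}
The sets $K=\{x\in\Omega:\rho(x)\leq T-\eta\}$ and $L=\{x\in\Omega:\rho(x)=T-\eta\}$ are compact. For $x\in L$, our choice of $\eta$ gives $B(\pi(x),3\eta)\subset P_x$. By uniqueness of path lifting, the ball of radius $5\eta/2$ about $x$ in $W'$ lies in the image under $\hat s_x$ of a compact ball of $N$. Cover $L$ by finitely many balls of radius $\eta/2$ centred in $L$. It follows that the $2\eta$-neighbourhood of $L$ in $W'$ is relatively compact.

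Now let $p\notin E$ satisfy $\rho'(p)<T+\eta$. Join $M$ to $p$ by a path in $W'\setminus E$ of length less than $T+\eta$. If the path does not stay in $K$, it first leaves $K$ at a point of $L$, after a length of at least $T-\eta$. So either $p\in K$, or $p$ is within $2\eta$ of $L$.
\end{proof}

By the sublemma, $\{\rho'\leq T'\}\setminus E$ is compact for every $T'<T+\eta$. Passing from $W'$ to its open subset $\{\rho'<T+\eta\}$ does not change the distance to $E$. This subset is therefore a collar of depth $T+\eta$.
\end{proof}

\begin{proof}[Proof of Theorem A*]
Start from the collar $V$. After finitely many applications of Lemma \ref{extend}, we obtain a collar of depth greater than $1/b$. By Lemma \ref{depth}, it provides a filling.
\end{proof}

\section{The proof of Theorem B}
Write $\R^{n+1}=\R^{n_1}\times\R^{n_2}\times\R^{n_3}$, with $1\leq n_j\leq\lceil(n+1)/3\rceil$. For $x=(x_1,x_2,x_3)\in S^n$, put $\mu_j=|x_j|^2$. The open set of $S^n$ on which all the $\mu_j$ are positive is diffeomorphic to $\Delta\times Y$, where
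\[
\Delta=\{\mu_1+\mu_2+\mu_3=1,\ \mu_j>0\},\qquad Y=S^{n_1-1}\times S^{n_2-1}\times S^{n_3-1}.
\]
Let $\Delta_0\subset\Delta$ be the closed triangle on which all $\mu_j\geq1/4$, and let $o$ be its barycentre. Let $V$ be the product of $Y$ with the connected double cover of $\Delta\setminus\{o\}$, and let $\pi:V\to S^n$ be the natural map. Put $D=\pi^{-1}(\Delta_0\times Y)$. The frontier $M$ of $D$ is a double cover of $\partial\Delta_0\times Y$. It is a closed hypersurface with corners, defined by the functions $f_j=\mu_j-1/4$.

On $S^n$ we have $\Hess\mu_j(v,v)=2|v_j|^2-2\mu_j|v|^2$. The tangent vectors with $v_j=0$ are tangent to the face $\{f_j=0\}$, and they form a subspace of dimension $n-n_j$ on which $\II>0$. So $M$ is $k_0$-convex for
\[
k_0=n-\Big\lceil\frac{n+1}{3}\Big\rceil=\Big\lfloor\frac{2n-1}{3}\Big\rfloor ,
\]
which is the largest integer smaller than $2n/3$.

Suppose that $\Omega$ is a filling, and let $O=\operatorname{int}\Delta_0\times Y$. No point of $M$ lies over $O$. Hence $\Omega\cap\pi^{-1}(O)\to O$ is a proper local diffeomorphism, and so a covering map.

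Fix $p\in Y$, and take a loop in $\operatorname{int}\Delta_0\times\{p\}$ that runs once along the boundary of the triangle, very close to it. The loop is contractible in $O$, so all its lifts to $\Omega$ are closed. But its lifts to $D$ lie in $\Omega$, because they are close to $M$, and they are not closed. This contradiction proves Theorem B.\qed

\section{The proof of Theorem C}
We now keep $M$ fixed and fill it from the top, following the level sets of $\psi$. The active barriers have defect zero, so at most two nonzero defects enter each sum in (G1). This accounts for the better bound on $k$. We write $\psi$ also for $\psi\circ\pi$.

\subsection{Partial fillings}
The function $\psi$ has a single critical point $o$, which is a nondegenerate minimum. After a small compactly supported perturbation of $\psi$, we may assume that $o\notin\pi(M)$. Choose numbers $c_0$ and $c_1$ with
\[
\psi(o)<c_0<c_1<\min_M\psi .
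\]

Take $V=M\times(-2\delta,2\delta)$, relatively compact in a larger normal collar. Let $f$ be the second coordinate, so that $E=\{f<0\}$, and put $g=1-e^{-f}$. We have $\Hess g=e^{-f}(\Hess f-df^2)$. If $\delta$ is small, this form is uniformly negative on a subspace of dimension $k+1$ at every point of $V$.

For $R$ small and $|f(x)|\leq\delta$, let $e_x:B(\pi(x),R)\to V$ be the section through $x$. Then $g\circ e_x$ is a test function of defect $n-k-1$. The hypothesis $k>n/2$ reads
\begin{equation}\label{half}
2(n-k-1)\leq n-3 .
\end{equation}

\begin{definition}
Put $M_c=M\cap\{\psi>c\}$. A partial filling at level $c$ is a domain $W$ over $N$, containing $E$ as an open subset, such that:
\begin{itemize}
\item the inclusion of $E$ extends to a homeomorphism from $E\cup M_c$ onto the closure of $E$ in $W$;
\item $\pi$ maps $\Omega=W\setminus E$ properly into $\{\psi>c\}$.
\end{itemize}
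\end{definition}

For $c=\max_M\psi$, the domain $W=E$ is a partial filling.

\subsection{Lowering the level}
\begin{lemma}\label{lower}
There is $\varepsilon\in(0,c_0-\psi(o))$ such that, whenever a partial filling exists at a level $c\in[c_0,\max_M\psi]$, one also exists at level $c-\varepsilon$.
\end{lemma}
\begin{proof}
Let $W$ be a partial filling at level $c$, and consider the open set
\[
Z=\big(\Omega\cup\{x\in E:f(x)>-\delta\}\big)\cap\{\psi<c+1\}.
\]
We use two kinds of barriers. Their constants do not depend on $W$ or $c$.

At each $x\in Z\cap E$ we take the \emph{outer barrier} $(g\circ e_x,e_x)$, with $e_x$ restricted to $\{g\circ e_x<0\}$. It has defect $n-k-1$. The distance estimate holds because $E$ is a half-space in uniformly bi-Lipschitz charts.

At each $x\in Z$ with $\psi(x)>c$ we take a \emph{level barrier} $(c-\psi,s_x)$, of defect $0$. To define $s_x$, note that $|\nabla\psi|$ has a positive lower bound on $\{c_0\leq\psi\leq\max_M\psi+1\}$. So $\psi$ is a coordinate of a uniformly bi-Lipschitz chart from a neighbourhood of $B(\pi(x),R)$ onto a ball. For $y\in B(\pi(x),R)$ with $\psi(y)>c$, lift from $x$ the coordinate segment that joins $\pi(x)$ to $y$. If $R$ is small, the lift stays in
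\[
\big(\Omega\cup\{p\in E:f(p)\geq-3\delta/2\}\big)\cap\{\min(\psi(x),\psi(y))\leq\psi\leq c+2\}.
\]
This set is compact. So the whole segment lifts, and we let $s_x(y)$ be the endpoint of the lift.

We take $\sigma$ uniformly small, and $\varepsilon=a\sigma^2/8$ as before. If $|\psi(y)-c|\leq\varepsilon$, let $y^+$ be the point of the gradient line of $\psi$ through $y$ at which $\psi=c+\varepsilon$. The arc from $y$ to $y^+$ has length $O(\sigma^2)$, so we may assume that it is shorter than $\sigma$. Consider the compact set
\[
K=\big(\Omega\cup\{x\in E:f(x)\geq-\delta/2\}\big)\cap\{\psi=c+\varepsilon\}.
\]
To the level barrier at $x\in K$ we assign
\[
P_x=B(\pi(x),\sigma)\cap\{\psi>c-\varepsilon\}.
\]
To every other barrier we assign a ball about its centre, so small that the barrier is inactive and satisfies (G2).

Condition (G1) follows from \eqref{half}. Conditions (G2) and (G3) hold for $x\in K$ when $\sigma$ is small. Let $W'$ be the domain given by Lemma \ref{glue}, and denote by $\hat s_x$ the section associated with the level barrier at $x$. Every point of $W'\setminus W$ satisfies $c-\varepsilon<\psi\leq c$. The next two sublemmas show that $W'$ is a partial filling at level $c-\varepsilon$.

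\begin{sublemma}
The inclusion of $E$ extends to a homeomorphism $j$ from $E\cup M_{c-\varepsilon}$ onto the closure of $E$ in $W'$.
\end{sublemma}
\begin{proof}
The extension is already defined on $M_c$. Let $m\in M$ satisfy $c-\varepsilon<\psi(m)\leq c$. Apply Lemma \ref{test}(1) to $g\circ e_m$ and $c-\psi$. We obtain a point $y$ at distance $\sigma/2$ from $\pi(m)$ such that $x=e_m(y)$ lies in $E$ and $\psi(y)>c$.

The point $x'=s_x(\pi(m)^+)$ is within $2C\sigma$ of $x$. So it belongs to $K$, and $\pi(m)\in P_{x'}$. The sections $s_x$ and $s_{x'}$ agree at $\pi(m)^+$. By Corollary \ref{agree} they also agree at $y$, so $s_{x'}(y)=x$. If $p\in E$ is close to $m$, the section of the outer barrier at $p$ also takes the value $x$ at $y$. Lemma \ref{glue}(3) then gives $\hat s_{x'}(\pi(p))=p$. Thus $\hat s_{x'}\circ\pi$ extends the inclusion continuously near $m$. This defines $j$.

We next check that $j$ is injective. Near each point, $j$ is the composition of $\pi$ with a section of $W'$. Suppose that $j(p)=j(p')$ with $p\neq p'$. Then $j$ identifies any two points, close to $p$ and $p'$ respectively, that have the same image in $N$. We can find two such points in $E$. This is clear if $p$ or $p'$ lies in $E$. If both lie in $M$, it follows from \eqref{half} and Lemma \ref{test}(1), applied to $g\circ e_p$ and $g\circ e_{p'}$ with $\tau$ small. This contradicts the fact that $E$ is a subset of $W'$.

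Finally we show that $j$ is closed. Suppose that $j(p_l)\to q$. If $q\in W$, then $(p_l)$ converges in $E\cup M_c$, because $W$ is a partial filling and is open in $W'$. If $q\notin W$, then Lemma \ref{glue}(2) gives $f(p_l)>-\delta$ for large $l$. So a subsequence converges in $M\times[-\delta,0]$. Its limit belongs to $E\cup M_{c-\varepsilon}$, since $\psi(q)>c-\varepsilon$.
\end{proof}

\begin{sublemma}
The map $\pi$ sends $\Omega'=W'\setminus E$ properly into $\{\psi>c-\varepsilon\}$.
\end{sublemma}
\begin{proof}
The set $\Omega'$ is closed, and it coincides with $\Omega$ where $\psi>c$. Fix $c'\in(c-\varepsilon,c)$. For each $x\in K$, the descending gradient line of $\psi$ from $x$ exists down to the level $c'$, inside $\hat s_x(P_x)$. These arcs form a compact set. It suffices to show that this set contains every $q\in\Omega'$ with $c'\leq\psi(q)\leq c+\varepsilon$.

Put $y=\pi(q)$, and write $q=\hat s_x(y)$. Here we take $x=q$ if $q\in W$, and $x\in K$ otherwise. Let $x'=s_x(y^+)$. If $x'\in K$, then Lemma \ref{glue}(3) gives $q=\hat s_{x'}(y)$, which lies on the gradient line from $x'$.

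Suppose that $x'\notin K$. Then $x'\in E$ and $f(x')<-\delta/2$. Since $d(x,x')\leq2C\sigma$, we have $x\in E$ and $f(x)<-\delta/4$. In particular $x\neq q$, so $x\in K$, and the point $p=e_x(y)$ belongs to $Z\cap E$. The section of the outer barrier at $p$ takes the value $x$ at $\pi(x)$. By Lemma \ref{glue}(3), $q=\hat s_x(y)=p\in E$, which is a contradiction.
\end{proof}
This completes the proof of Lemma \ref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem C]
After finitely many applications of Lemma \ref{lower}, we reach a partial filling at a level $c\in(\psi(o),c_0)$. Then $M_c=M$, so $\Omega$ is a manifold with boundary $M$ that lies on the inner side.

No point of $M$ lies over the shell $\{c<\psi<c_1\}$, so $\pi|_\Omega$ is a finite covering over it. The shell is diffeomorphic to $S^{n-1}\times\R$ and $n\geq3$, hence this covering is trivial. To each sheet we glue a copy of the ball $\{\psi<c_1\}$ along the shell. The result is a compact manifold with boundary $M$, immersed in $N$, and it is the required filling.
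\end{proof}

\end{document}
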